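\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vj}{\mathbf{j}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\tvr}{\widetilde{\varrho}}
\newcommand{\tvu}{\widetilde{\mathbf{u}}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
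\newcommand{\cG}{\mathcal{G}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{On existence and non-uniqueness of global weak solutions\\ to the quantum Navier--Stokes system with constant viscosities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the quantum Navier--Stokes system with constant viscosity coefficients, on the two-dimensional torus and in bounded three-dimensional domains. We prove that the Reynolds stress of a smooth dissipative solution, assumed isotropic in dimension two, can be replaced by density fluctuations of the same energy. This gives global weak solutions, with no defect measure and no added term, for arbitrarily large data: finite energy data with density bounded above and below in dimension two, and smooth data in dimension three. Their energy jumps at the initial time. For a dense set of data we obtain, in both dimensions, infinitely many solutions of Leray--Hopf type, which have no such jump.
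\end{abstract}

\section{Introduction}

In hydrodynamic models of superfluids, condensates and semiconductors, quantum effects enter through the Bohm potential. It contributes a term quadratic in the density gradient to the momentum flux. When the viscosity is constant, no known estimate makes this term compact, and this has blocked the construction of weak solutions. We show that compactness does fail, and we use its failure to construct them.

\subsection{The system}

The density $\vr$ and the velocity $\vu$ satisfy
\begin{align}
\partial_t\vr+\dv(\vr\vu)&=0,\label{ce}\\
\partial_t(\vr\vu)+\dv(\vr\vu\otimes\vu)+\nabla p(\vr)&=\dv\bS(\nabla\vu)+\frac{\hbar}{2}\vr\nabla\frac{\Delta\sqrt\vr}{\sqrt\vr}\label{me}
\end{align}
in $(0,T)\times\Omega$, with $T$ arbitrarily large. Here $\hbar>0$, $p(\vr)=a\vr^\gamma$ with $a>0$ and $\gamma>1$, and
\[
\bS(\nabla\vu)=\mu\Big(\nabla\vu+\nabla^\top\vu-\frac2d\dv\vu\,\bI\Big)+\lambda\dv\vu\,\bI
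\]
with constants $\mu>0$, $\lambda\ge0$. If $d=2$, $\Omega$ is the torus $\R^2/\mathbb Z^2$. If $d=3$, $\Omega$ is a bounded $C^2$ domain and
\begin{equation}\label{bc}
\nabla\vr\cdot\mathbf n|_{\partial\Omega}=0,\qquad \vu|_{\partial\Omega}=0.
\end{equation}
We write $w=\sqrt\vr$ and $\vm=\vr\vu$, and likewise for densities and velocities carrying an accent or an index. The last term in \eqref{me} equals $\dv\bK$, where $\bK=\frac\hbar4\nabla^2\vr-\hbar\nabla w\otimes\nabla w$. Setting $\bM(\xi)=\xi\otimes\xi-\frac12|\xi|^2\bI$, we have
\begin{equation}\label{K}
\dv\bK=\frac\hbar2\nabla(w\Delta w)-\hbar\,\Delta w\nabla w,\qquad \Delta w\nabla w=\dv\bM(\nabla w).
\end{equation}
With $P(\vr)=\frac{a}{\gamma-1}\vr^\gamma$, the energy and the dissipation are
\[
\cE[\vr,\vu]=\int_\Omega\Big[\frac12\vr|\vu|^2+P(\vr)+\frac\hbar2|\nabla w|^2\Big]\dd x,\qquad
\cD(\tau)=\int_0^\tau\!\!\int_\Omega\bS(\nabla\vu):\nabla\vu\dd x\dd t.
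\]

\subsection{State of the art}

When the viscosity is proportional to the density, the Bresch--Desjardins entropy controls second derivatives of $\sqrt\vr$. Global weak solutions were obtained in that case by J\"ungel \cite{Jun}, Antonelli and Spirito \cite{AntSpi}, and Lacroix-Violet and Vasseur \cite{LacVas}. J\"ungel and Philipp \cite{JunPhi} recently treated a range of capillarity laws, and there are now large strong solutions for degenerate viscosities \cite{GuHuaLei}.

For constant viscosities this entropy is not available in several dimensions. The theory of Korteweg fluids provides strong solutions for short times or small data \cite{DanDes,Kot}, and weak solutions with small energy for special capillarities \cite{Has}. For large data, Basari\'c and Tang \cite{BasTan} constructed \emph{dissipative solutions} of \eqref{ce}--\eqref{bc}, whose momentum equation contains an unknown positive semidefinite Reynolds stress; see \cite{EGLOS} for a related concept. They point out that the existence of global weak solutions is open, even for $d=2$. To our knowledge it has remained so.

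Our method is convex integration, with subsolutions in the spirit of De Lellis and Sz\'ekelyhidi \cite{DelSze}. The closest results concern inviscid fluids. Wiedemann \cite{Wie} obtained global weak solutions of the Euler equations with an initial energy jump, and Donatelli, Feireisl and Marcati \cite{DonFeiMar} obtained infinitely many weak solutions of the Euler--Korteweg system. Markowich and Sierra \cite{MarSie} related non-uniqueness in quantum hydrodynamics to nodal sets. For Newtonian viscosity, the solutions built by Buckmaster and Vicol \cite{BucVic} and, in the compressible case, by Huang and Zhou \cite{HuaZho} are not shown to have finite dissipation. Like us, the latter authors keep the error positive semidefinite and measure it by its trace. Non-uniqueness of incompressible Leray--Hopf solutions has been reached in three dimensions through instability, with a force \cite{AlbBruCol} and, by a computer-assisted proof, without one \cite{HouWanYan}.

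\subsection{Structure of the paper}

Section \ref{S2} contains the definitions. In Section \ref{S3} we show that every subsolution is a limit of weak solutions with prescribed energy, cf. Theorem \ref{main}. In Section \ref{S4} we deduce global existence for large data, cf. Theorems \ref{ex2} and \ref{ex3}. In Section \ref{S5} we prove that Leray--Hopf solutions are not unique, cf. Theorem \ref{nonu}. This happens without a force, arbitrarily close to equilibrium, and already for $d=2$.

The velocity hardly changes in our construction; the stress is produced by the density. We use the fact, familiar from the work of Cioranescu and Murat \cite{CioMur}, that sets of codimension two have zero capacity. For $d=3$ we empty a thin tube at negligible cost and place a standing density wave inside. The wave carries a rank-one stress, much like a Mikado flow \cite{DanSze}, and general stresses are split into rank-one pieces as in Nash \cite{Nas}. For $d=2$ tubes are too expensive. We use many small holes moving with the fluid. They produce only a pressure, so all other errors must be removed by solving the equations exactly.

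Our existence theorems have a limitation that should be stated at once. As in \cite{BasTan}, the initial energy $E_0$ is a datum, which may exceed $\cE[\vr_0,\vu_0]$. For general data we need $E_0$ to be large. We do not prove that \emph{every} datum admits a solution with $E_0=\cE[\vr_0,\vu_0]$; that question remains open.

\section{Weak solutions and subsolutions}\label{S2}

The first definition is that of \cite{BasTan} with zero Reynolds stress. Conditions on $\partial\Omega$ are void if $d=2$.

\begin{definition}[Finite energy weak solution]\label{weak}
The pair $[\vr,\vu]$ is a \emph{finite energy weak solution} with data $[\vr_0,\vu_0,E_0]$ if the following holds.
\begin{itemize}
\item[(i)] \emph{Regularity class}: $\vr>0$ a.e., $\sqrt\vr\in L^\infty(0,T;H^1)$, $\sqrt\vr\vu\in L^\infty(0,T;L^2)$ and $\vu\in L^2(0,T;H^1_0)$. Moreover $\vr\in C_{\rm weak}([0,T];L^\gamma)$ and $\vr\vu\in C_{\rm weak}([0,T];L^{2\gamma/(\gamma+1)})$, with initial values $\vr_0$ and $\vr_0\vu_0$.
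\item[(ii)] \emph{Continuity equation}: for all $\tau\in[0,T]$ and $\varphi\in C^1([0,T]\times\overline\Omega)$,
\[
\Big[\int_\Omega\vr\varphi\dd x\Big]_0^\tau=\int_0^\tau\!\!\int_\Omega[\vr\partial_t\varphi+\vr\vu\cdot\nabla\varphi]\dd x\dd t.
\]
\item[(iii)] \emph{Balance of momentum}: for all $\tau$ and $\bm\varphi\in C^1([0,T];C^2(\overline\Omega;\R^d))$ with $\bm\varphi|_{\partial\Omega}=0$,
\begin{align*}
\Big[\int_\Omega\vr\vu\cdot\bm\varphi\dd x\Big]_0^\tau=\int_0^\tau\!\!\int_\Omega\Big[&\vr\vu\cdot\partial_t\bm\varphi+p(\vr)\dv\bm\varphi+\frac\hbar4\nabla\vr\cdot\nabla\dv\bm\varphi\\
&+\big(\vr\vu\otimes\vu+\hbar\nabla w\otimes\nabla w-\bS(\nabla\vu)\big):\nabla\bm\varphi\Big]\dd x\dd t.
\end{align*}
\item[(iv)] \emph{Energy inequality}: $\cE+\cD$ agrees a.e. with a non-increasing function bounded by $E_0$.
\end{itemize}
It is a \emph{Leray--Hopf solution} if $E_0=\cE[\vr_0,\vu_0]$.
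\end{definition}

A \emph{motion} is a pair $[\vr,\vu]$, smooth up to $\partial\Omega$, with $\vr>0$, that satisfies \eqref{ce} and \eqref{bc}. Its residual is
\[
\cN[\vr,\vu]=\partial_t\vm+\dv(\vm\otimes\vu)+\nabla p(\vr)-\dv\bS(\nabla\vu)-\dv\bK.
\]

\begin{definition}[Subsolution]
A \emph{subsolution} with data $[\vr_0,\vu_0]$ is a motion on $(0,T]$ together with a smooth symmetric field $\fR\ge0$ such that:
\begin{itemize}
\item[(i)] $\cN[\vr,\vu]+\dv\fR=0$, and $\fR=\fp\bI$ for a scalar $\fp$ if $d=2$;
\item[(ii)] $\vr$ and $1/\vr$ are bounded, $\vu\in L^2(0,T;H^1)$, and $[\vr,\vu](t)\to[\vr_0,\vu_0]$ in $L^2$ as $t\to0$;
\item[(iii)] the total energy $\cH=\cE+\cD+\frac12\int_\Omega\Tr\fR\dd x$ is bounded on $(0,T]$.
\end{itemize}
\end{definition}

We may add $c(t)\bI\ge0$ to $\fR$ without changing the equation. If $c$ makes $\cH$ constant, we get a smooth dissipative solution in the sense of \cite{BasTan}. Closeness is measured by
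\[
\dist(\tvr,\tvu\,|\,\vr,\vu)=\sup_t\Big(\|\tvu-\vu\|_{2}+\|\log\tvr-\log\vr\|_{1}+\|(\tvr-\vr)^+\|_{\infty}\Big)+\|\tvu-\vu\|_{L^2(0,T;H^1)},
\]
which satisfies the triangle inequality. Fix a motion on a compact time interval and let this distance tend to zero. Then $\tvr$ stays bounded and tends to $\vr$ in $L^2$, uniformly in time. Hence $\cD$ and the first two terms of $\cE$ converge uniformly. Only the quantum energy needs separate attention.

\section{Removal of the Reynolds stress}\label{S3}

The goal of this section is the following result.

\begin{theorem}[Subsolutions are limits of weak solutions]\label{main}
Let $[\vr,\vu,\fR]$ be a subsolution, let $e\in C^\infty([0,T])$ satisfy $\inf(e-\cH)>0$, and let $\eps>0$. Then there is a pair $[\tvr,\tvu]$ satisfying (i)--(iii) of Definition \ref{weak}, with the same initial data, such that
\[
\dist(\tvr,\tvu\,|\,\vr,\vu)\le\eps,\qquad \widetilde\cE(t)+\widetilde\cD(t)=e(t)\quad\text{for a.e. }t.
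\]
The density $\tvr$ is bounded and $[\tvr,\tvu]\in C([0,T];L^2)$.

Moreover, let $t_*\in(0,T)$ and let $\varphi\in C^\infty([0,T];[0,1])$ vanish on $[0,t_*]$. There are numbers $\eps_0=0$ and $\eps_1>\eps_2>\dots>0$ for which the solutions with profiles $e-\eps_j\varphi$, $j\ge0$, can be chosen to coincide on $[0,t_*]$.
\end{theorem}

Take $e$ constant and let $\eps\to0$. We see that finite energy weak solutions with fixed data can converge to any subsolution. Thus they are not weakly sequentially stable, and the Reynolds stress of \cite{BasTan} cannot be excluded by a compactness argument based on the energy bounds.

The theorem follows by iterating the next statement.

\begin{proposition}\label{step}
Let $[\vr,\vu,\fR]$ be a subsolution, smooth on $[0,T]\times\overline\Omega$, with $\fR$ positive definite. For every $\eta>0$ there is a subsolution $[\tvr,\tvu,\widetilde\fR]$, equal to the given one near $t=0$, such that
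\begin{equation}\label{close}
\dist(\tvr,\tvu\,|\,\vr,\vu)\le\eta,\qquad \sup_t|\widetilde\cH-\cH|\le\eta,
\end{equation}
and $\int_0^T\!\int_\Omega\Tr\widetilde\fR\dd x\dd t\le\eta$. If finitely many given subsolutions coincide on $[0,t_*]$, the new ones can be chosen to coincide there.
\end{proposition}

From now on $\zeta$ is a smooth non-increasing function, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. All estimates of spatial norms are uniform in time.

\subsection{Proof of Theorem \ref{main}}

\textbf{Step 1.} Put $\delta_n=4^{-n}\inf(e-\cH)$. Starting from the given subsolution, we construct subsolutions $[\vr_n,\vu_n,\fR_n]$ with $\cH_n\le e-\delta_n$.

Given the $n$-th one, add $c(t)\bI>0$ to $\fR_n$ so that the total energy becomes $e-2\delta_{n+1}$. Choose $\tau>0$ so small that the trace of this stress has integral at most $\delta_{n+1}$ over $(0,\tau)\times\Omega$. Apply Proposition \ref{step} on $[\tau,T]$ with $\eta\le\min\{\delta_{n+1},2^{-n-1}\eps\}$. Then
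\begin{equation}\label{gap}
\delta_{n+1}\le e-\cH_{n+1}\le3\delta_{n+1},\qquad\int_0^T\!\!\int_\Omega\Tr\fR_{n+1}\dd x\dd t\le2\delta_{n+1}.
\end{equation}
In particular $0\le\int_0^T(e-\cE_n-\cD_n)\dd t\le(3T+1)\delta_n$ for $n\ge1$. Since $w_n$ is smooth on $[\tau,T]$ and nothing changes before time $\tau$, we can take $\eta$ so small that also
\begin{align*}
\frac\hbar2\|\nabla(w_{n+1}-w_n)\|_2^2&=\frac\hbar2\|\nabla w_{n+1}\|_2^2-\frac\hbar2\|\nabla w_n\|_2^2+\hbar\int_\Omega\Delta w_n(w_{n+1}-w_n)\dd x\\
&\le(\cE_{n+1}+\cD_{n+1})-(\cE_n+\cD_n)+\delta_n\le e-\cE_n-\cD_n+\delta_n.
\end{align*}

\textbf{Step 2.} It follows that $\nabla w_n$ converges strongly in $L^2((0,T)\times\Omega)$, and it is bounded in $L^\infty(0,T;L^2)$. By \eqref{close}, $\vu_n$ converges in $C([0,T];L^2)\cap L^2(0,T;H^1_0)$, the densities are uniformly bounded, and $\log\vr_n$ converges in $C([0,T];L^1)$.

The $n$-th subsolution satisfies (ii) of Definition \ref{weak}, and it satisfies (iii) with the extra term $\int\!\!\int\fR_n:\nabla\bm\varphi$. This term tends to zero by \eqref{gap}, and all other integrands converge in $L^1$. Finally, $\cE_n+\cD_n$ tends in $L^1(0,T)$ both to $e$ and to $\widetilde\cE+\widetilde\cD$. This proves the first claim.

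\textbf{Step 3.} Let $\eps_j=\delta_j/4$ for $j\ge1$. For the $j$-th solution, use the subsolutions built for $e$ up to index $n=j$, and continue with $e-\eps_j\varphi$ in place of $e$. This is possible because $e-\eps_j\varphi-\cH_j>2\delta_{j+1}$. At each stage only finitely many different subsolutions are present, and they coincide on $(0,t_*]$. So do the added functions $c(t)$. We choose a common $\tau<t_*$ and use the last assertion of Proposition \ref{step}. \qed

\subsection{Proof of Proposition \ref{step} for $d=3$}

Fix an open interval $J\subset(0,T)$. All modifications will have compact time support in $J$. The last assertion of the proposition then follows by treating $J=(0,t_*)$ and $J=(t_*,T)$ in turn.

\subsubsection{The cost of a force}

Errors have to be written as divergences of \emph{positive} stresses. For $\mathbf F\in C_c^\infty(J\times\Omega;\R^3)$ we therefore set
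\[
|\mathbf F|_+=\inf\Big\{\sup_t\int_\Omega(|\mathbf f|+\Tr\bA)\dd x:\ \mathbf F=\mathbf f+\dv\bA,\ \ \mathbf f,\bA\in C_c^\infty(J\times\Omega),\ \ \bA=\bA^\top\ge0\Big\}.
\]
This quantity is subadditive, but not even. If $\bA,\nu\in C_c^\infty(J\times\Omega)$ and $\bA+\nu\bI\ge0$, then clearly
\begin{equation}\label{cover}
|\dv\bA|_+\le C\sup_t\big(\|\bA\|_1+\|\nu\|_1+\|\nabla\nu\|_1\big).
\end{equation}

Given a unit vector $\ve$, we use orthonormal coordinates $x=(y,z)\in\R^2\times\R$ with $\ve=\nabla z$, and write $r=|y|$. Vectors in the $y$-plane are regarded as vectors in $\R^3$. The operator
\[
\cP f(t,y,z)=y\int_0^1f(t,\tau y,z)\,\tau\dd\tau
\]
preserves smoothness and satisfies $\dv_y\cP f=f$. If $f$ is radial in $y$, then $\cP f=\frac{y}{2\pi r^2}\int_{|y'|<r}f\dd y'$.

Let $s_1,s_2,s_3$ be smooth, compactly supported, $[0,1]$-valued functions of $(t,z)$, with $s_{i+1}=1$ near $\supp s_i$. Let $r_*<1/2$, and assume that the cylinder
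\[
\mathcal C=\{(t,z)\in\supp s_3,\ r\le2r_*\}
\]
lies in $J\times\Omega$. Let $\Sigma$ be a compact set near which $s_1=1$.

\begin{lemma}\label{cost}
\begin{itemize}
\item[(i)] If $|\mathbf F|_+<\eta$, then $\mathbf F=\dv\mathfrak S$ for a smooth $\mathfrak S\ge0$ on $J\times\overline\Omega$, with compact time support, such that $\int_\Omega\Tr\mathfrak S\dd x\le C(\Omega)\eta$.
\item[(ii)] Let $B$ be smooth, radial in $y$, and supported in $\{(t,z)\in\Sigma,\ r\le r_1\}$ with $r_1\le r_*$. If $\int B\dd y=0$ and $\int(|\partial_zB|+|\partial_z^2B|)\dd y\le M$, then $|\partial_zB\,\ve|_+\le CMr_1^{1/2}$, where $C$ depends only on $s_1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\Omega\subset(-R,R)^3$ and take a nearly optimal decomposition $\mathbf F=\mathbf f+\dv\bA$. Add to $\bA$ the diagonal matrix with entries
\[
\int_{-R}^{x_k}f_k\dd x_k+\chi(t)\int_{-R}^R\sqrt{f_k^2+\alpha^2}\dd x_k\ge0,
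\]
where $\chi\in C_c^\infty(J;[0,1])$ equals one on the time support of $\mathbf f$ and $\alpha>0$ is small.

(ii) The field $\mathbf g=\partial_z\cP B$ is smooth, vanishes for $r\ge r_1$, and satisfies $|\mathbf g|+|\partial_z\mathbf g|\le M/r$. Put $\nu=Ms_1\zeta(r/r_1)(r^2+\alpha^2)^{-1/4}$ and
\[
\bA=\frac{|\mathbf g|^2}{\nu}\ve\otimes\ve+\ve\otimes\mathbf g+\mathbf g\otimes\ve+\nu(\bI-\ve\otimes\ve)\ge0.
\]
Then $\dv\bA-\partial_zB\,\ve=\partial_z(|\mathbf g|^2/\nu)\ve+\partial_z\mathbf g+\nabla_y\nu$. For small $\alpha$, this field and $\Tr\bA$ have $L^1$ norm at most $CM\int_{r<2r_1}r^{-3/2}\dd y\le CMr_1^{1/2}$.
\end{proof}

\subsubsection{One tube}

Fix a radial $\Gamma\in C_c^\infty(\{|y|<1\})$ with $\Gamma\ge0$ and $\int\Gamma=1$. Set $\Gamma_\sigma(y)=\sigma^{-2}\Gamma(y/\sigma)$.

\begin{lemma}\label{tube}
Let $[\vr,\vu]$ be a motion, let $b(t,z)\ge0$ be smooth and supported in $\Sigma$, and let $\eta>0$. For all sufficiently small $\sigma$ there is a motion $[\tvr,\tvu]$, equal to $[\vr,\vu]$ outside $\mathcal C$, such that $\dist(\tvr,\tvu\,|\,\vr,\vu)\le\eta$ and
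\[
\big|\cN[\vr,\vu]-\cN[\tvr,\tvu]+\partial_zb\,\Gamma_\sigma\ve\big|_+\le\eta,\qquad
\Big|\hbar\|\nabla\widetilde w\|_2^2-\hbar\|\nabla w\|_2^2-\int b\dd z\Big|\le\eta.
\]
\end{lemma}

\begin{proof}
Throughout, $L=|\log\sigma|$, and $o(1)$ refers to $\sigma\to0$.

\medskip\noindent\textbf{Step 1: stopping the flow on the axis.} Write $\vm=(\vm',m_3)$ and $W(t,z)=w(t,0,z)$. We first make an arbitrarily cheap change after which
\begin{equation}\label{normal}
\vr=W^2,\qquad\vm=-\partial_t\cP(W^2)\qquad\text{for $(t,z)$ near $\supp s_1$ and $r\le2r_0$},
\end{equation}
for some $r_0>0$.

By \eqref{ce}, $\vm'+\partial_t\cP\vr+\partial_z\cP m_3=\nabla_y^\perp\psi$ for a smooth $\psi$ vanishing at $y=0$. Let $\chi(r)=\zeta(2\log\sigma/\log r)$ for $0<r<1$ be replaced by the following simpler cut-off: $\chi(r)=1-\zeta(2|\log r|/L)$. It equals $1$ for $r\le\sigma$ and $0$ for $\sqrt\sigma\le r<1$, and $|\nabla^k\chi|\le C_k/(Lr^k)$ for $k\ge1$. Let $c_\sigma(r)=\sigma c(r/\sigma)$, where $c$ is smooth and convex, vanishes on $[0,1/4]$, and has slope one on $[1,\infty)$. Then $0\le\Delta_yc_\sigma\le C/r$, and $\Delta_yc_\sigma=1/r$ for $r\ge\sigma$. For small $\delta>0$ put
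\[
Z=s_2\chi\,\cP(W^2-\vr)+\delta s_3\zeta(r/r_*)\cP c_\sigma,\qquad Y=-s_2\chi\,\cP m_3,
\]
\[
\widehat\vr=\vr+\dv_yZ,\qquad\widehat m_3=m_3+\dv_yY,\qquad\widehat\vm'=\vm'-\partial_tZ-\partial_zY-\nabla_y^\perp(s_2\chi\psi).
\]
The continuity equation is preserved, and \eqref{normal} holds for the new pair with $r_0=\sigma/8$.

Let $\mathbf 1_\sigma$ be the indicator of $\{(t,z)\in\supp s_2,\ r\le\sqrt\sigma\}$, and set $\mathfrak h=\mathbf 1_\sigma\big(1+\mathbf 1_{r\ge\sigma}/(Lr)\big)$. Note that $\|\mathfrak h\|_2=o(1)$. On the axis, $\cP(W^2-\vr)$ vanishes to second order, while $\cP m_3$ and $\psi$ vanish to first order. The Leibniz rule gives
\begin{gather*}
|\widehat\vr-\vr|\le C(\delta+\sqrt\sigma),\qquad|\nabla(\widehat\vr-\vr)|+|\widehat\vm-\vm|+|\partial_t(\widehat\vm-\vm)|\le C(\delta+\mathbf 1_\sigma),\\
|\nabla(\widehat\vm-\vm)|+\big|\Delta(\widehat\vr-\vr)-\delta s_3\zeta(r/r_*)\Delta_yc_\sigma\big|\le C(\delta+\mathfrak h),
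\end{gather*}
with $C$ independent of $\delta$ and $\sigma$. So $\widehat\vr$ is bounded below, $|\nabla(\widehat\vu-\vu)|\le C(\delta+\mathfrak h)$, and
\[
\cN[\vr,\vu]-\cN[\widehat\vr,\widehat\vu]=-\partial_t(\widehat\vm-\vm)+\dv\bA,\qquad
\bA=\frac\hbar4\delta s_3\zeta(r/r_*)\Delta_yc_\sigma\,\bI+O(\delta+\mathfrak h),
\]
with $\bA$ supported in $\mathcal C$. Once $L\gg1/\delta$, the first term of $\bA$ dominates the part $1/(Lr)$ of $\mathfrak h$. Hence $\bA+\nu\bI\ge0$ for $\nu=C\delta\nu_0+Cs_3\zeta(r/\sqrt\sigma)$, where $\nu_0$ is a fixed cut-off equal to one on $\mathcal C$. By \eqref{cover}, the cost of this change is at most $C\delta+o(1)$. The same bound holds for the distance and for $\|\nabla(\widehat w-w)\|_2$.

We fix $\delta$, and then the $\sigma$ of this step, small enough. It now suffices to prove the lemma for a motion satisfying \eqref{normal}, with a new parameter $\sigma\ll r_0$.

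\medskip\noindent\textbf{Step 2: emptying the tube.} Let $\Phi$ be smooth and convex, zero on $(-\infty,0]$, with slope one on $[1,\infty)$. Set
\[
\epsilon=L^{-3},\qquad\theta=L^{-1}\Phi(\log(r/\sigma)),\qquad A=s_1(W-\epsilon),\qquad w_*=W-A(1-\theta).
\]
For $r\le1$ we have $0\le1-\theta\le(1+|\log r|)/L$ and $\max\{\epsilon,W\theta\}\le w_*\le W$. With $Z=\zeta(r/r_0)\cP(w_*^2-W^2)$, define
\[
\vr^\flat=\vr+\dv_yZ,\qquad\vm^\flat=\vm-\partial_tZ.
\]
The continuity equation holds, and $[\vr^\flat,\vm^\flat]\to[\vr,\vm]$ in every $C^k$ away from the axis. For $r\le r_0$ and $(t,z)\in\supp s_1$,
\[
\vr^\flat=w_*^2,\qquad\vu^\flat=\Xi\,y,\qquad\Xi=-w_*^{-2}\int_0^1\partial_t(w_*^2)(t,\tau y,z)\,\tau\dd\tau.
\]
All derivatives of $w_*$ with respect to $\partial_t$, $\partial_z$, $r\partial_r$ are bounded uniformly in $\sigma$. So $\Xi$ and its derivatives of this kind up to order two are bounded by $Cw_*^{-4}\le M(r)$, where $M(r)=C$ for $r\ge\sqrt\sigma$ and $M(r)=CL^{12}$ for $r<\sqrt\sigma$. Therefore
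\[
|\vu^\flat|\le CMr,\qquad|\nabla\vu^\flat|+|\log\vr^\flat|\le CM,\qquad|\nabla^2\vu^\flat|\le CM/r.
\]
The functions $M^2$ and $M/r$ are equi-integrable in $y$ as $\sigma\to0$. Hence $\dist(\vr^\flat,\vu^\flat\,|\,\vr,\vu)=o(1)$. Also $\|\nabla(w^\flat-w)\|_2=o(1)$, since $\int_{r<1}|\nabla\theta|^2\dd y\le C/L$.

Now insert $\Delta w_*=A\Delta_y\theta+\partial_z^2w_*$ in \eqref{K}. The contribution of $\partial_z^2w_*$ is $O(M/r)$, and so are all the non-quantum terms of $\cN[\vr^\flat,\vu^\flat]$. To treat $A\Delta_y\theta$, put
\[
\Pi(r)=\int_r^\infty\theta'\Delta_y\theta\dd r',\qquad\fp=\frac\hbar2w_*A\Delta_y\theta+\hbar A^2\Pi.
\]
Since $\nabla_y\Pi=-\Delta_y\theta\,\nabla_y\theta$, the contribution of $A\Delta_y\theta$ to $\dv\bK$ is
\[
\nabla\fp-\hbar\big(\Pi\,\partial_zA^2+A\Delta_y\theta\,\partial_zw_*\big)\ve.
\]
The functions $\Delta_y\theta=\Phi''/(Lr^2)$ and $\Pi$ are nonnegative, vanish for $r\ge3\sigma$, and have $L^1$ norm $O(1/L)$. For $r\le\sigma$ we have $\Pi=(L\sigma)^{-2}\int\Phi'\Phi''e^{-2\tau}\dd\tau$. Using again equi-integrability and the convergence away from the axis, we obtain
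\begin{equation}\label{dig}
\cN[\vr,\vu]-\cN[\vr^\flat,\vu^\flat]=\mathbf f+\nabla\fp,\qquad\|\mathbf f\|_1+\|\fp\|_1=o(1),\qquad\fp\ge0.
\end{equation}
In the \emph{core}, where $r\le\sigma$ and $s_1=1$, we have
\begin{equation}\label{core}
\vr^\flat=\epsilon^2,\qquad\vu^\flat=0,\qquad\fp\ge c\,\sigma^{-2}L^{-2}.
\end{equation}

\medskip\noindent\textbf{Step 3: the standing wave.} Fix a small $\alpha>0$ and a smooth non-decreasing $G$ with $G=0$ on $(-\infty,0]$ and $G=1-\alpha$ on $[\alpha,\infty)$. Fix $K>\max b/\pi$, and put $\beta=G(b-\pi Kr^2/\sigma^2)$. This function is supported in the core, and
\begin{equation}\label{layer}
K\sigma^{-2}\int\Psi(\beta)\dd y=\int_0^b\Psi(G(\tau))\dd\tau\qquad\text{for continuous $\Psi$ with }\Psi(0)=0.
\end{equation}
Define $k$ by $\frac\hbar4\epsilon^2k^2=K\sigma^{-2}$, so that $k\sigma$ is a constant multiple of $L^3$. In the core we replace $[\vr^\flat,\vm^\flat]$ by
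\[
\tvr=\epsilon^2H,\qquad H=1-\partial_z\Big(\frac{\beta\sin kz}{k}\Big),\qquad\widetilde\vm=\epsilon^2\,\frac{\partial_t\beta\,\sin kz}{k}\,\ve,
\]
and elsewhere we change nothing. The continuity equation holds. For small $\sigma$ we have $\alpha/2\le H\le3$, and $\tvu$, $\nabla\tvu$, $\partial_t\widetilde\vm$ are bounded in the core uniformly in $\sigma$. So the distance changes by $o(1)$.

In $\bK=\frac\hbar4\epsilon^2(\nabla^2H-\nabla H\otimes\nabla H/H)$, the leading terms are those in which both derivatives fall on the oscillation. The others are smaller by a factor $1/(k\sigma)$. Thus
\begin{align*}
\bK+K\sigma^{-2}\beta\,\ve\otimes\ve&=K\sigma^{-2}\,\frac{\beta(1-\beta)(1+\cos kz)}{1-\beta\cos kz}\,\ve\otimes\ve+O(\sigma^{-2}L^{-3}),\\
\hbar|\nabla\widetilde w|^2&=K\sigma^{-2}\,\frac{\beta^2\sin^2kz}{1-\beta\cos kz}+O(\sigma^{-2}L^{-3}),
\end{align*}
with errors supported in $\supp\beta$. The two fractions are nonnegative. Their averages over the fast variable are $\beta-1+\sqrt{1-\beta^2}$ and $1-\sqrt{1-\beta^2}$, respectively.

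By \eqref{core}, the pressure $\fp$ in \eqref{dig} dominates the error $O(\sigma^{-2}L^{-3})$. It also dominates the bounded changes in the viscous, convective and pressure stresses. The total stress is therefore positive semidefinite, and \eqref{layer} gives
\begin{align*}
\big|\cN[\vr,\vu]-\cN[\tvr,\tvu]+K\sigma^{-2}\partial_z\beta\,\ve\big|_+&\le\sup_t\int\!\!\int_0^b\big(G-1+\sqrt{1-G^2}\big)\dd\tau\dd z+o(1),\\
\hbar\|\nabla\widetilde w\|_2^2-\hbar\|\nabla w\|_2^2&=\int\!\!\int_0^b\big(1-\sqrt{1-G^2}\big)\dd\tau\dd z+o(1).
\end{align*}
The first integral is $O(\sqrt\alpha)$ and the second is $\int b\dd z+O(\sqrt\alpha)$, with constants independent of $\alpha$.

Finally, let $b_\alpha=\int_0^bG\dd\tau$, so that $0\le b-b_\alpha\le C\alpha$. Write
\[
b\Gamma_\sigma-K\sigma^{-2}\beta=(b-b_\alpha)\Gamma_\sigma+B.
\]
The first term gives a positive stress of cost $O(\alpha)$. By \eqref{layer}, Lemma \ref{cost}(ii) applies to $B$ with $r_1=\sigma$ and $M$ independent of $\sigma$. We conclude by choosing $\alpha$ and then $\sigma$ small.
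\end{proof}

\subsubsection{Conclusion}

Let $\mathfrak a\ge0$ be smooth and supported in a sufficiently small neighbourhood of a point of $J\times\Omega$. We claim that there are motions $[\tvr,\tvu]$, equal to $[\vr,\vu]$ outside a compact subset of $J\times\Omega$, for which the distance and the quantities
\begin{equation}\label{rank1}
\big|\cN[\vr,\vu]-\cN[\tvr,\tvu]+\dv(\mathfrak a\,\ve\otimes\ve)\big|_+,\qquad\sup_t\Big|\widetilde\cE-\cE-\frac12\int_\Omega\mathfrak a\dd x\Big|
\end{equation}
are arbitrarily small.

Put $b_i=\ell^2\mathfrak a(t,y_i,z)$ for $y_i\in\ell\mathbb Z^2$. If $r_1$ and then $\ell$ are small, $\sum_i\partial_zb_i\,\Gamma_{r_1}(y-y_i)$ is uniformly close to $\partial_z\mathfrak a$, and $\sum_i\int b_i\dd z$ is uniformly close to $\int\mathfrak a\dd x$. By Lemma \ref{cost}(ii), replacing each $\Gamma_{r_1}$ by some $\Gamma_{\sigma_i}$ with $\sigma_i\le r_1$ costs at most $Cr_1^{1/2}\sum_i\|b_i\|_{C^2}\le Cr_1^{1/2}$. It remains to apply Lemma \ref{tube} to the finitely many axes $y=y_i$, one after the other. This proves the claim.

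Next, choose a partition of unity with small supports on a large compact subset of $J\times\Omega$. On each support, approximate $\fR$ from below by a constant positive definite matrix, and diagonalize this matrix. We obtain a finite sum
\[
\sum_l\mathfrak a_l\,\ve_l\otimes\ve_l\le\fR
\]
whose difference from $\fR$ is as small as we wish in $L^1(J\times\Omega)$. Apply \eqref{rank1} successively to each term, and let $\mathfrak S_l$ be the stresses supplied by Lemma \ref{cost}(i). The final motion is a subsolution with
\[
\widetilde\fR=\fR-\sum_l\mathfrak a_l\,\ve_l\otimes\ve_l+\sum_l\mathfrak S_l\ge0.
\]
Up to arbitrarily small errors, $\cE$ has gained $\frac12\sum_l\int\mathfrak a_l\dd x$ and $\frac12\int\Tr\fR\dd x$ has lost the same amount. This gives \eqref{close} and the bound on $\widetilde\fR$. \qed

\subsection{Proof of Proposition \ref{step} for $d=2$}

Now $\fR=\fp\bI$ with $\fp>0$. We remove a fraction of $\fp$ at a time.

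\begin{lemma}\label{holes}
There is an absolute constant $c_0>0$ with the following property. For all $0<\underline w<\overline w$ there is $\kappa_0\in(0,1/6)$ such that, if $0<\kappa\le\kappa_0$, $\eta>0$, and the subsolution of Proposition \ref{step} satisfies $\underline w\le\sqrt\vr\le\overline w$, then there is a subsolution, equal to it near $t=0$, which satisfies \eqref{close} and
\[
\widetilde\fp>0,\qquad\min\sqrt{\tvr}\ge(1-3\kappa)\min\sqrt\vr,\qquad\int_0^T\!\!\int_\Omega\widetilde\fp\le(1-c_0\kappa)\int_0^T\!\!\int_\Omega\fp.
\]
The last assertion of Proposition \ref{step} holds as well.
\end{lemma}

The lemma implies the proposition. Indeed, take $\underline w=\frac12\min\sqrt\vr$, $\overline w=1+\max\sqrt\vr$, and $\kappa=1/(6n)\le\kappa_0$ with $n$ an integer. For a finite family, take the minimum and maximum over all its members. Since $(1-3\kappa)^n\ge\frac12$, we can apply the lemma $n$ times with small $\eta$. This reduces $\int\!\!\int\fp$ by the absolute factor $e^{-c_0/6}$. Finitely many such rounds suffice.

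\begin{proof}[Proof of Lemma \ref{holes}]
Write $W=\sqrt\vr$ for the given amplitude and $D=\partial_t+\vu\cdot\nabla$. The small parameter is now $h$, with $1/h\in\mathbb N$, and $o(1)$ refers to $h\to0$. Constants $C$ are independent of $h$. Constants $C_*$ depend only on $\underline w$, $\overline w$ and the physical parameters.

\medskip\noindent\textbf{Step 1: the holes.} Divide $[0,T]$ into intervals of length at most $\log2/(1+\|\nabla\vu\|_\infty)$. Choose smooth cut-offs $0\le\chi,\chi_1\le1$, supported in the interiors of these intervals, with $\chi_1=1$ on $\supp\chi$ and $\int\!\!\int\chi^2\fp\ge\frac12\int\!\!\int\fp$.

On each interval, let $X_i(t)$ be the trajectories of $\vu$ that start from the lattice $h\mathbb Z^2$ at its left endpoint. Put $r_i=|x-X_i|$, $W_i=W(t,X_i)$ and $\fp_i=\fp(t,X_i)$. The flow is $2$-bi-Lipschitz on the interval. Therefore the discs $\{r_i<h/4\}$ are disjoint, and
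\begin{equation}\label{lattice}
|Dr_i|\le Cr_i,\qquad h^2\sum_i\fp_i\ge\frac14\int_\Omega\fp\dd x-o(1).
\end{equation}

Let $g(r)=\int_r^\infty\zeta(8s)\dd s/s$. As a radial function on $\R^2\setminus\{0\}$, it satisfies $0\le\Delta g\le C_0$. Fix a smooth concave $F$ with $F(0)=0$, $F'(0)=1$, $F''(0)<0$ and $F'=0$ on $[1,\infty)$. Define
\[
b_i=\frac{\fp_i}{8\hbar C_0W_i},\qquad G_i=b_ih^2g(r_i/h),\qquad\kappa_i=\kappa W_i,\qquad A=\chi+h\chi_1,
\]
\[
\phi=-A\sum_i\kappa_iF(G_i/\kappa_i),\qquad W^\flat=W-\chi_1\sum_i\zeta(r_i/h^6)(W-W_i),\qquad\bar w=W^\flat+\phi.
\]
These last three functions are smooth, because $\phi$ is constant in $x$ near each $X_i$. In the $i$-th disc, \eqref{lattice} gives $|\phi|+|D\phi|\le C(G_i+h^2)$. Moreover $|W^\flat-W|+|D(W^\flat-W)|\le Ch^6$ and $|\nabla W^\flat|\le C$. Hence
\begin{equation}\label{small}
\begin{gathered}
\|\bar w-W\|_2+\|D(\bar w-W)\|_2+\|\nabla(W^\flat-W)\|_2=o(1),\\
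-2\kappa W-o(1)\le\bar w-W\le o(1).
\end{gathered}
\end{equation}

We need a Hardy inequality. Let $\mathcal W=\sum_iF'(G_i/\kappa_i)|\nabla G_i|$, so that $|\nabla\phi|=A\mathcal W$. Define $F_1$ by $F_1(0)=0$ and $F_1'(s)=\int_s^\infty F'^2$; then $0\le F_1'\le F'$. The function $\psi=-\sum_i\kappa_i^2F_1(G_i/\kappa_i)$ satisfies $\Delta\psi\ge\mathcal W^2-C$ and $|\nabla\psi|\le\kappa\overline w\,\mathcal W$. Multiplying by $f^2$ and integrating by parts, we get $\|f\mathcal W\|_2\le2\kappa\overline w\|\nabla f\|_2+C\|f\|_2$. In particular $\|\mathcal W\|_2\le C$, and
\begin{equation}\label{hardy}
\|f\nabla\bar w\|_2\le4\kappa\overline w\,\|\nabla f\|_2+C\|f\|_2\qquad\text{for }f\in H^1.
\end{equation}

On $\{h^6\le r_i\le h/4\}$ we have $|\nabla\phi|\le Ch^2/r_i$. On $\{r_i\le h^6\}$ we have $|\nabla W^\flat||\nabla\phi|\le C(1-\chi_1)A\mathcal W\le Ch\mathcal W$. There are $h^{-2}$ discs, so $\big\||\nabla W^\flat||\nabla\phi|\big\|_2^2\le Ch^2|\log h|$. Consequently
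\begin{equation}\label{Msmall}
\|\bM(\nabla\bar w)-\bM(\nabla W)-\bM(\nabla\phi)\|_2=o(1).
\end{equation}

\medskip\noindent\textbf{Step 2: the singular terms are pressures.} We have $\Delta\phi=N_+-N_-$, where
\[
N_+=A\sum_i\kappa_i^{-1}|F''(G_i/\kappa_i)|\,|\nabla G_i|^2,\qquad N_-=A\sum_iF'(G_i/\kappa_i)\Delta G_i.
\]
In the $i$-th disc, $0\le N_-\le2C_0b_i$, and $N_-$ vanishes for $r_i<h/8$. Also $\int N_+=\int N_-\le C$.

Write $\Delta(W^\flat-W)=\Theta_0+\Theta_1$ with $\Theta_0=-\chi_1\sum_i\zeta(r_i/h^6)\Delta W$. Then $\Theta_0$ is bounded and $\|\Theta_0\|_2=o(1)$. The function $\Theta_1$ is supported in the annuli $h^6\le r_i\le2h^6$, where $|\Theta_1|\le C\chi_1h^{-6}$. There $G_i=o(1)$, so $N_+\ge c\chi_1h^{-7}$ with $c>0$. Thus $\Theta=\Delta\phi+\Theta_1$ satisfies, for small $h$,
\begin{equation}\label{Theta}
\Delta\bar w=\Delta W+\Theta_0+\Theta,\qquad\Theta\ge-N_-,\qquad\|\Theta\|_1\le C.
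\end{equation}

In each disc $\phi$ is radial and non-decreasing in $r=r_i$. Put $\Pi=\int_r^{h/4}\phi'\Delta\phi\dd r'$ there, and $\Pi=0$ elsewhere. Then
\begin{equation}\label{Pi}
\nabla\Pi=-\dv\bM(\nabla\phi),\qquad\Pi\ge-Ch^2,\qquad\int_\Omega\Pi\dd x=0.
\end{equation}
The lower bound holds because $\phi$ varies by $O(h^2)$ on $\supp N_-$. The integral over each disc equals $\pi\int(r\phi')'\,r\phi'\dd r=0$.

We look for the new subsolution in the form
\[
\tvr=w^2,\qquad w=\bar w+\omega,\qquad\tvu=\vu+\frac{\vj}{w^2},\qquad\widetilde\fp=\fp+\frac\hbar2w\,\Theta+\hbar\Pi.
\]
Subtract the equations of the given subsolution and use \eqref{K}, \eqref{Theta}, \eqref{Pi}. We find that $U=(\omega,\vj)$ has to solve $\cG(U)=0$, where
\begin{align*}
\cG_1={}&Dw+\frac12w\dv\vu+\frac{\dv\vj}{2w},\\
\cG_2={}&\partial_t\vj-\dv\bS\Big(\nabla\frac{\vj}{w^2}\Big)-\frac\hbar2\nabla(w\Delta\omega)+\hbar\dv\big[\bM(\nabla w)-\bM(\nabla W)-\bM(\nabla\phi)\big]\\
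&+(\vu\cdot\nabla)\vj+\vj\dv\vu+(\vj\cdot\nabla)\vu+\dv\frac{\vj\otimes\vj}{w^2}+(w^2-W^2)D\vu\\
&+\nabla\Big[p(w^2)-p(W^2)-\frac\hbar2(w-W)\Delta W-\frac\hbar2w\,\Theta_0\Big].
\end{align*}
Since $\widetilde\fp$ was allowed to depend on $w$, the unbounded function $\Theta$ does not appear in $\cG$.

\medskip\noindent\textbf{Step 3: solving $\cG(U)=0$.} We use the spaces $X$, $Y$ and the operator $\cL_W$ of Appendix \ref{App}. By \eqref{small}, \eqref{Msmall} and $DW+\frac12W\dv\vu=0$, we have $\|\cG(0)\|_Y=o(1)$.

Next, $\cG'(0)=\cL_W+\mathcal B$, where $\mathcal B$ contains three kinds of terms. Those coming from replacing $\bar w$ by $W$ in the leading coefficients carry a factor $C_*\kappa$, by \eqref{small}. Those containing $\nabla\bar w\otimes\vj$ or $\nabla\bar w\otimes\nabla\omega$ are estimated by \eqref{hardy}. The rest are of lower order, with bounded coefficients. Thus
\[
\|\mathcal BU\|_{\bV'}\le C_*\kappa\|U\|_{\bV}+C\|U\|_{\bH}.
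\]
We choose $\kappa_0$ so that $C_*\kappa_0\le\kappa_*$, with $\kappa_*$ from Lemma \ref{linear}. That lemma provides an exponent $q>2$ and a bound for $\cG'(0)^{-1}:Y\to X$, both independent of $h$.

Apart from the time derivatives and fixed terms, $\cG$ consists of functions, or divergences of functions, of the following form: a smooth function of $w$ times a bounded coefficient, possibly multiplied by one of
\[
\nabla\vj,\qquad\Delta\omega,\qquad\vj,\qquad\nabla\omega,\qquad\nabla\bar w\otimes\vj,\qquad\nabla\bar w\otimes\nabla\omega,
\]
or by a product of two components of $(\vj,\nabla\omega)$. By \eqref{hardy}, \eqref{emb} and \eqref{prod}, $\cG$ is a smooth map from a fixed ball of $X$ into $Y$, with second derivative bounded independently of $h$. So $U\mapsto U-\cG'(0)^{-1}\cG(U)$ is a contraction on a small ball, and its fixed point satisfies $\|U\|_X=o(1)$.

The iteration is causal. In particular $U=0$ near $t=0$. By Appendix \ref{Smooth}, $U$ is smooth. For finitely many subsolutions we take the same intervals, cut-offs and $h$. Causality then shows that agreement on $[0,t_*]$ is preserved.

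\medskip\noindent\textbf{Step 4: the new pressure.} By \eqref{emb}, $\|\omega\|_\infty+\|\omega\|_{H^1}+\|\vj\|_2=o(1)$. By \eqref{hardy} and \eqref{prod}, $\vj/w^2\to0$ in $L^2(0,T;H^1)$. With \eqref{small}, this gives the lower bound for $w$ and shows that the distance is $o(1)$.

In the $i$-th disc $w\le2W_i$. So \eqref{Theta}, \eqref{Pi} and the choice of $b_i$ give $\widetilde\fp\ge\fp-\fp_i/4-Ch^2>0$. Outside the discs $\widetilde\fp=\fp$. Furthermore,
\begin{align*}
\int_\Omega(\widetilde\fp-\fp)\dd x&=\frac\hbar2\int_\Omega\bar w\,\Delta(\bar w-W)\dd x+o(1)=-\frac\hbar2\|\nabla\phi\|_2^2+o(1),\\
\|\nabla w\|_2^2-\|\nabla W\|_2^2&=\|\nabla\phi\|_2^2+o(1).
\end{align*}
Hence $\widetilde\cH-\cH=o(1)$. Finally, use $G_i$ as the integration variable in $\{r_i\le h/8\}$:
\[
\|\nabla\phi\|_2^2\ge\chi^2\sum_i2\pi b_ih^2\kappa_i\Big(\int_0^1F'^2\dd s-o(1)\Big).
\]
Since $\hbar b_i\kappa_i=\kappa\fp_i/(8C_0)$, \eqref{lattice} and the choice of $\chi$ give the required decrease of $\int\!\!\int\fp$, with an absolute constant $c_0$.
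\end{proof}

\section{Existence}\label{S4}

We now construct subsolutions from given data and obtain the following two results.

\begin{theorem}[Existence in dimension two]\label{ex2}
Let $d=2$, $T>0$, and
\[
\sqrt{\vr_0}\in H^1,\qquad\vr_0,\ 1/\vr_0\in L^\infty,\qquad\vr_0>0,\qquad\vu_0\in L^2.
\]
There is $E_*<\infty$ such that, for every $E_0>E_*$, there are infinitely many finite energy weak solutions on $[0,T]$ with data $[\vr_0,\vu_0,E_0]$. Their densities are bounded, and one of them satisfies $\cE+\cD=E_0$ for a.e. time.
\end{theorem}

\begin{theorem}[Existence in dimension three]\label{ex3}
Let $d=3$ and $T>0$. Let $\vr_0>0$ and $\vu_0$ be smooth on $\overline\Omega$ and satisfy \eqref{bc} and the compatibility condition $\nabla\dv(\vr_0\vu_0)\cdot\mathbf n|_{\partial\Omega}=0$. Then the conclusion of Theorem \ref{ex2} holds, with $E_*$ independent of $T$.
\end{theorem}

In both cases it is enough to find one subsolution and to put $E_*=\sup\cH$. We then apply Theorem \ref{main} with $e\equiv E_0$ and a non-decreasing $\varphi\not\equiv0$. The resulting solutions satisfy the energy inequality, and they are distinct because their energy profiles are. If the data have a smooth positive solution on $[0,T]$, it is a subsolution with $\fR=0$, and we may take $E_*=\cE[\vr_0,\vu_0]$.

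\subsection{Proof of Theorem \ref{ex2}}

\textbf{Step 1: a local solution.} In the variables $Z=(w,\vm)$, and with the notation of Appendix \ref{App}, the system reads
\[
\cL_wZ+(0,\dv\mathbb Q)=0.
\]
Here $\mathbb Q-p(w^2)\bI$ is a quadratic form in $(\nabla w,\vm)$ whose coefficients are smooth functions of $w>0$.

Let $\bar Z=(\bar w,\bar\vm)=e^{t\Delta}(\sqrt{\vr_0},\vr_0\vu_0)$. By the maximum principle and the energy estimate for the heat equation, $\bar w$ satisfies the hypotheses of Lemma \ref{linear}. Let $q$ be the exponent from that lemma. The function $\|\bar Z\|_{\bV}$ is square integrable and is $O(t^{-1/2})$, so it belongs to $\Lambda$. Therefore
\[
\epsilon:=t_0^{1/2}+\|\bar Z\|_{\Lambda(\bV)},\quad\text{computed on }(0,t_0),
\]
tends to zero with $t_0$. On this interval we seek $Z=\bar Z+U$ with
\[
U=-\cL_{\bar w}^{-1}\big[\cL_{\bar w}\bar Z+(\cL_w-\cL_{\bar w})Z+(0,\dv\mathbb Q)\big].
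\]
By causality, the norm of $\cL_{\bar w}^{-1}$ is bounded independently of $t_0$. On the ball $\|U\|_X\le\sqrt\epsilon$, \eqref{emb} gives $|w-\bar w|\le C\sqrt\epsilon$, and $[\nabla w]+[\vm]\le C\sqrt\epsilon$ in the notation of \eqref{prod}. So the right-hand side has norm at most $C\epsilon$ and Lipschitz constant at most $C\sqrt\epsilon$.

For small $t_0$ we obtain a solution with $Z\in C([0,t_0];\bH)\cap L^2(0,t_0;\bV)$ and density bounded above and below. By Appendix \ref{Smooth} it is smooth for $t>0$. By \eqref{prod}, $\vu\in L^2(0,t_0;H^1)$.

\medskip\noindent\textbf{Step 2: steering the density to a constant.} Suppose a smooth positive density $\vr$ of constant mass is prescribed. Write $\vm=\mathbf v-\nabla\Delta^{-1}\partial_t\vr$ with $\dv\mathbf v=0$. Then \eqref{ce} holds, and $\cN[\vr,\vu]$ is a gradient if and only if
\begin{equation}\label{sol}
\partial_t\mathbf v+\mathbb P\dv\big(\vm\otimes\vu+\hbar\nabla w\otimes\nabla w\big)=\mu\,\mathbb P\Delta(\vm/\vr),
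\end{equation}
where $\mathbb P$ is the Helmholtz projection.

Let $t_1=t_0/2$ and let $\bar\vr$ be the mean density. For $s\in[t_1,t_0]$ put $\vr^s=\vartheta(s)\vr(s)+(1-\vartheta(s))\bar\vr$, where $\vr(s)$ is the density from Step 1 and $\vartheta$ is a smooth $[0,1]$-valued function, equal to $1$ near $t_1$ and to $0$ near $t_0$. We prescribe the density $\vr^{s(t)}$, with $\dot s\ge0$ to be chosen.

Let $y=\|\mathbf v\|_{H^3}$. We have $\dv(\vm\otimes\vu)=(\vu\cdot\nabla)\vm+\vm\dv\vu$, and $\dv\vu=-\partial_t\vr/\vr+\vm\cdot\nabla(1/\vr)$ contains no derivative of $\mathbf v$. The usual commutator estimate thus bounds the convective contribution to $y\dot y$ by $Cy(y+\dot s)^2$. The viscous term is dissipative at top order and contributes at most $Cy(y+\dot s)$. Hence
\[
\dot y\le C(1+y+\dot s)^2,
\]
with $C$ depending only on the family $\vr^s$. The same estimates for Fourier--Galerkin approximations, together with their $H^k$ versions, give a unique smooth solution of \eqref{sol} as long as $y$ stays bounded.

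Let $\dot z=4Cz^2$ with $z(t_1)=2+y(t_1)$. If $\dot s\le z$, then $1+y\le z$ by comparison. The integral of $z$ up to its blow-up time is infinite. We can therefore choose a smooth $s$, with $s(t)=t$ near $t_1$ and $0\le\dot s\le z$, that reaches $t_0$ before $z$ blows up. By uniqueness, this motion continues the solution of Step 1 smoothly.

\medskip\noindent\textbf{Step 3.} From then on we keep $\vr=\bar\vr$. Equation \eqref{sol} becomes the two-dimensional incompressible Navier--Stokes system, which has a global smooth solution for any smooth datum \cite{Lad}. We have obtained a motion on $(0,T]$ with $\cN=-\nabla\fp$, where $\fp$ is smooth and vanishes for $t\le t_1$. After adding a constant to $\fp$, this is a subsolution. \qed

\subsection{Proof of Theorem \ref{ex3}}

Let $\vm_0=\vr_0\vu_0$. Take $\vartheta\in C_c^\infty(\R)$ with $\vartheta(0)=0$, $\vartheta'(0)=1$ and $\|\vartheta\|_\infty$ small. Then
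\[
\vr=\vr_0-\vartheta(t)\dv\vm_0,\qquad\vm=\vartheta'(t)\vm_0
\]
is a motion, by the compatibility condition. Extend $\vm_0$ to a smooth compactly supported field, and integrate its $k$-th component in $x_k$. This gives a smooth diagonal matrix $\bA$ with $\dv\bA=\vm_0$. For a large constant $c$,
\[
\fR=c\bI-\vartheta''\bA-\vr\vu\otimes\vu-p(\vr)\bI+\bS(\nabla\vu)+\bK
\]
is positive, and $[\vr,\vu,\fR]$ is a subsolution. It is stationary with $\vu=0$ for large $t$, so $\cH$ is bounded independently of $T$. \qed

\section{Non-uniqueness}\label{S5}

The energy jump disappears if the solutions are restarted at a positive time.

\begin{theorem}[Non-uniqueness of Leray--Hopf solutions]\label{nonu}
Let $d=2$ or $d=3$, and let $T,\eps>0$. Let $[\bar\vr_0,\bar\vu_0]$ satisfy the hypotheses of Theorem \ref{ex2} or \ref{ex3}, respectively. There are finite energy data $[\vr_0,\vu_0]$, with $\vr_0$ bounded and
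\[
\|\vr_0-\bar\vr_0\|_{\gamma}+\|\vu_0-\bar\vu_0\|_2<\eps,
\]
that admit infinitely many Leray--Hopf solutions on $[0,T]$. One of these satisfies the energy equality for a.e. time. If $\bar\vr_0$ is constant and $\bar\vu_0=0$, we can also require $\|\nabla\sqrt{\vr_0}\|_2<\eps$.
\end{theorem}

Smooth positive densities that are constant near $\partial\Omega$, paired with velocities in $C_c^\infty(\Omega)$, satisfy the hypotheses. So data with non-uniqueness are dense in $\{\vr\in L^\gamma:\vr\ge0\}\times L^2$.

\subsection{Proof of Theorem \ref{nonu}}

Take the subsolution from Section \ref{S4} on $(0,T+1]$, and a constant $E_0>\sup\cH$. Let $t_*=\frac12\min\{1,T\}$, and let $\varphi$ be smooth and non-decreasing, zero on $[0,t_*]$, with $0<\varphi\le1$ afterwards. Theorem \ref{main} gives solutions $[\vr^j,\vu^j]$ that coincide on $[0,t_*]$ and satisfy $\cE^j+\cD^j=E_0-\eps_j\varphi$ a.e.

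Choose a small $t_1\in(0,t_*)$ at which this identity holds, and let $[\vr_0,\vu_0]$ be the common state at time $t_1$. It is close to $[\bar\vr_0,\bar\vu_0]$, because the solutions are continuous in $L^2$ and their densities are bounded. For a.e. $t>t_1$,
\[
\cE^j(t)+\int_{t_1}^t\!\int_\Omega\bS(\nabla\vu^j):\nabla\vu^j\dd x\dd s=\cE[\vr_0,\vu_0]-\eps_j\varphi(t).
\]
After a shift in time, these are distinct Leray--Hopf solutions on $[0,T]$ with data $[\vr_0,\vu_0]$. The one with $j=0$ satisfies the energy equality.

For the constant state, use the subsolution $[\bar\vr_0,0,0]$ and $E_0=|\Omega|P(\bar\vr_0)+\hbar\eps^2/4$. Conservation of mass and Jensen's inequality give $\int P(\vr_0)\dd x\ge|\Omega|P(\bar\vr_0)$. Hence $\|\nabla\sqrt{\vr_0}\|_2<\eps$. \qed

\appendix
\section{Appendix}\label{App}

\subsection{Function spaces}

We write $H^k=W^{k,2}(\Omega)$ and $\|\cdot\|_r$ for the norm of $L^r(\Omega)$. In the rest of the appendix $\Omega$ is the two-dimensional torus. For pairs $U=(\omega,\vj)$ we use
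\[
\bV=H^2\times H^1,\qquad\bH=H^1\times L^2,\qquad\bV'=L^2\times H^{-1}.
\]
Let $\Lambda_q$ be the space with norm $\|t^{1/2}f\|_{L^q((0,T),\,\mathrm dt/t)}$, so that $\Lambda_2=L^2(0,T)$. For a given $q>2$ put $\Lambda=\Lambda_2\cap\Lambda_q$ and
\[
Y=\Lambda(\bV'),\qquad X=\{U\in\Lambda(\bV):\ \partial_tU\in Y,\ U(0)=0\}.
\]
The same definitions with $\Lambda_r$ in place of $\Lambda$ give $Y_r$ and $X_r$. We have $X\subset C([0,T];\bH)$ and
\begin{equation}\label{emb}
\sup_t\big(\|U\|_{\bH}+\|\omega\|_\infty\big)\le C\|U\|_X,
\end{equation}
with $C$ uniform for bounded $T$. The first bound is standard. For the second, let $\|U\|_X=1$. Then $\|\omega(t)\|_2\le\sqrt t$, so by Bernstein's inequality the frequencies below $t^{-1/2}$ contribute $O(1)$. For a dyadic block $P_k$ with $4^kt\ge1$, compare $P_k\omega(t)$ with its average over $(t-4^{-k}/2,t)$. This gives
\[
\|P_k\omega(t)\|_\infty\le C2^k4^{-k(1-1/q)}\big(\|\omega\|_{L^q(t/2,t;H^2)}+\|\partial_t\omega\|_{L^q(t/2,t;L^2)}\big)\le C(4^kt)^{1/q-1/2},
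\]
which is summable. Ladyzhenskaya's inequality $\|f\|_4^2\le C\|f\|_2\|f\|_{H^1}$ also yields
\begin{equation}\label{prod}
\|fg\|_{\Lambda(L^2)}\le C[f][g],\qquad[f]^2:=\|f\|_{L^\infty(0,T;L^2)}\|f\|_{\Lambda(H^1)}.
\end{equation}

\subsection{The linearized system}

For a positive function $W$ define
\[
\cL_WU=\Big(\partial_t\omega+\frac{\dv\vj}{2W},\ \ \partial_t\vj-\dv\big(W^{-2}\bS(\nabla\vj)\big)-\frac\hbar2\nabla(W\Delta\omega)\Big).
\]

\begin{lemma}\label{linear}
For $0<\underline w<\overline w$ there is $\kappa_*>0$ with the following property. Let $W$ be smooth for $t>0$, and let $\mathcal B(t):\bV\to\bV'$ be measurable in $t$. Assume that $\underline w\le W\le\overline w$ and
\[
\sup_t\|\nabla W\|_2^2+\int_0^T\!\big(\|\nabla^2W\|_2^2+\|\partial_tW\|_2^2\big)\dd t\le M,\qquad\|\mathcal BU\|_{\bV'}\le\kappa_*\|U\|_{\bV}+M\|U\|_{\bH}.
\]
Then $\cL_W+\mathcal B:X\to Y$ is an isomorphism for some $q>2$. The exponent $q$ and the norm of the inverse are controlled by $\underline w$, $\overline w$, $M$, $T$ and the physical parameters. The inverse is causal: $U|_{[0,t]}$ depends only on the coefficients and the right-hand side on $[0,t]$.
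\end{lemma}

\begin{proof}
\textbf{Step 1: the exponent $2$.} Let $\cL_WU=f$. Constants $c_*$, $C_*$ do not depend on $M$. Test the first equation with $-\hbar\Delta\omega$ and the second with $\vj/W^2$. The two terms containing $\Delta\omega\dv\vj$ cancel. Since $\bS(\nabla\vj):\nabla\vj\ge0$ and $\int\bS(\nabla\vj):\nabla\vj\ge\mu\|\nabla\vj\|_2^2$, we get
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int\Big(\frac{|\vj|^2}{2W^2}+\frac\hbar2|\nabla\omega|^2\Big)+c_*\|\nabla\vj\|_2^2\le{}&C_*\int|\partial_tW||\vj|^2\\
&+C_*\|\vj\otimes\nabla W\|_2\big(\|U\|_{\bV}+\|f\|_{\bV'}\big)+C_*\|f\|_{\bV'}\|U\|_{\bV}.
\end{align*}
Testing the second equation with $\nabla\omega$ and using the first, we get
\[
\frac{\mathrm d}{\mathrm dt}\int\vj\cdot\nabla\omega+c_*\|\Delta\omega\|_2^2\le C_*\big(\|\nabla\vj\|_2^2+\|f\|_{\bV'}\|U\|_{\bV}\big).
\]
Add a small multiple of this to the previous inequality, and add the first equation tested with $\omega$. With Ladyzhenskaya's and Young's inequalities we obtain, for a quadratic form $Q$ equivalent to $\|U\|_{\bH}^2$,
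\[
\dot Q+c_*\|U\|_{\bV}^2\le C_*\|f\|_{\bV'}^2+C_*\big(1+\|\nabla W\|_4^4+\|\partial_tW\|_2^2\big)Q.
\]
The coefficient of $Q$ is integrable in time, with a bound depending on $M$ and $T$. If $C_*\kappa_*^2\le c_*/8$, the term $\mathcal BU$ can be absorbed. Gronwall's lemma and the equation then give
\[
\|U\|_{X_2}\le C\|(\cL_W+\mathcal B)U\|_{Y_2}
\]
on every interval $(0,t)$. This implies causality. The estimate is uniform along a linear deformation of $W$ to a constant and of $\mathcal B$ to zero. For constant coefficients the system is solved by Fourier series. The method of continuity therefore gives invertibility from $X_2$ to $Y_2$.

\medskip\noindent\textbf{Step 2: a larger exponent.} We use an interpolation argument of Meyers type \cite{Mey}. The operator $(1-\Delta)(\partial_t+1-\Delta)^{-1}$ is bounded on $L^2(0,T;\bV')$. It is a convolution in time whose kernel and its derivative have norms $O(1/t)$ and $O(1/t^2)$. Such Hilbert space valued Calder\'on--Zygmund operators are bounded on $L^r$ with any Muckenhoupt $A_r$ weight, for $1<r<\infty$ \cite{RRT}. The weight $t^{r/2-1}$ is of this class. Hence $\partial_t+1-\Delta:X_r\to Y_r$ is an isomorphism.

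The operator $\mathcal T=(\cL_W+\mathcal B)(\partial_t+1-\Delta)^{-1}$ is thus bounded on each $Y_r$, and so is its $Y_2$-adjoint $\mathcal T^*$. It is invertible on $Y_2$. So $I-c\,\mathcal T^*\mathcal T$ has norm less than one on $Y_2$ for a small $c>0$. By Riesz--Thorin interpolation with $Y_4$, it has norm less than one on $Y_q$ for some $q>2$. Therefore $\mathcal T^{-1}=(\mathcal T^*\mathcal T)^{-1}\mathcal T^*$ is bounded on $Y_2\cap Y_q$. All constants have the stated dependence.
\end{proof}

\subsection{Smoothness}\label{Smooth}

In Lemma \ref{holes} and in Step 1 of the proof of Theorem \ref{ex2}, we found $U\in X$ solving an equation given by a smooth map into $Y$, whose derivative at $U$ is invertible. To show that $U$ is smooth we use Angenent's parameter trick \cite{Ang}.

For $\xi\in\R^2$, the function $U_\xi(t,x)=U(t,x+t\xi)$ depends continuously on $\xi$ in $X$. It solves the same equation with translated coefficients and with the additional term $-\xi\cdot\nabla U_\xi$. This equation depends smoothly on $\xi$. In the first case the coefficients are smooth. In the second, $t^k\nabla^k\bar Z$ is bounded in $L^\infty(0,t_0;\bH)\cap\Lambda(\bV)$, and $t^k\nabla^k\bar w$ is bounded, for every $k$.

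By the implicit function theorem, $\xi\mapsto U_\xi\in X$ is smooth near $0$. Differentiating at $\xi=0$ gives $t^k\nabla^kU\in X$ for all $k$. So $U$ is smooth in $x$ for $t>0$, and the equations then give smoothness in $t$.

\end{document}
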